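\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hE}{\hat{E}}
\newcommand{\bB}{\bar{B}}
\newcommand{\tE}{\tilde{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}

\begin{document}

\title{The Secrecy Capacity of the Gaussian MIMO Multicast Wire-tap Channel:
High Power or a Strong Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-antenna transmitter sends one message to any number of receivers and
hides it from a multi-antenna eavesdropper. We find the exact secrecy capacity
of this compound wire-tap channel on an open set of non-degraded channels. Let
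every receiver have full rank on the null space of the eavesdropper, and be
weaker than the eavesdropper modulo that space. Then Gaussian signalling without
pre-processing is optimal at every power above a finite threshold, which does not
depend on the number of receivers. If the eavesdropper is strong enough, it is
optimal at all powers. The usual upper bound, which treats one receiver at a time,
can be strictly loose on these channels, so we develop a bound that treats the
receivers jointly. For sign-symmetric receivers, we show that an eavesdropper
advantage of a factor of two makes zero-forcing optimal at all powers, and that
this factor cannot be lowered.
\end{abstract}

%================================================================
\section{Introduction}

A wireless transmission reaches many listeners at once. This makes it easy to
deliver one message to a group, and hard to keep the message inside the group.
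For a single legitimate receiver, the largest secret rate was characterized by
Wyner \cite{Wyner} and by Csisz\'ar and K\"orner \cite{CK}. For non-degraded
Gaussian channels with multiple antennas at both legitimate terminals, it was
evaluated by Shafiee, Liu and Ulukus \cite{SLU} in the 2-2-1 case, and in
\cite{KW,OH,LS} for all antenna numbers. Gaussian signalling without
pre-processing is always optimal. The secrecy capacity region is also known when
several receivers want independent messages \cite{EU11}.

Much less is known when the receivers want the same message. This is the compound
wire-tap channel of Liang, Kramer, Poor and Shamai \cite{LKPS} with one
eavesdropper. It also models a single receiver whose channel is uncertain. The
Gaussian problem has been solved for degraded channels \cite{LKPS}, for parallel
channels \cite{KTW}, and for certain uncertainty sets with a worst-case element
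\cite{SL}. For two receivers, Ekrem and Ulukus \cite{EU10} achieve half of the
secrecy capacity in general, and find it exactly when the eavesdropper is degraded
with respect to one receiver.

There are two obstacles to going further. First, the natural extension of the
Csisz\'ar-K\"orner formula is not the capacity in general, as Chia and El Gamal
showed \cite{CE}. Thus, we have no single-letter expression to optimize. Second,
as far as we know, the converses in the Gaussian cases above treat one receiver at
a time. The best bound of this kind is the \emph{pairwise bound}: fix the input
covariance, compute the secrecy capacity of each receiver under this covariance
constraint, take the minimum, and maximize over the covariance. It allows each
receiver a different code. Khisti \cite{Khisti} improved on it at the level of
degrees of freedom when there are both many receivers and many eavesdroppers, but
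that improvement does not apply with one eavesdropper.

In this paper, we determine the secrecy capacity for arbitrarily many receivers,
each of which satisfies a multi-antenna form of the non-degradedness condition of
\cite{SLU}. We need either the power or the gain of the eavesdropper to exceed a
finite threshold. The result is an equality at finite power. We also cover a class
of channels with single-antenna receivers, including almost every channel with
two such receivers and fewer antennas at the eavesdropper than at the transmitter.
Some threshold is necessary, since we give channels in our class for which
Gaussian signalling is strictly suboptimal at low power. We do not determine the
capacity of every compound channel.

The main step is the converse. One could try to beat a Gaussian code by adding a
signal that looks like noise to the eavesdropper and helps each receiver in a
different way. We show that some receiver must pay for the randomness in such a
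signal, unless the eavesdropper can decode it, in which case it is useless. To
make this precise for arbitrary codes, we place a chain of auxiliary receivers
below a slightly enhanced eavesdropper. Each gives an upper bound with an error
term, and the error terms telescope. We build on channel enhancement
\cite{WSS,LS}, on auxiliary receivers \cite{Ozarow,GN}, and on the relation
between mutual information and estimation error \cite{GSV}, which was applied to
wire-tap channels in \cite{BLPS}. The tension between secrecy and a common message
also underlies the bound in \cite{Khisti}.

Our notation is as follows. Logarithms are natural. The determinant of $A$ is
$|A|$, and $\|\cdot\|$ is the Euclidean or operator norm. The order $\preceq$ is
the positive semi-definite order. For a subspace $\cV$, the orthogonal projector
onto $\cV$ is $\Pi_\cV$, and $A|_\cV$ is the quadratic form $A$ restricted to
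$\cV$.

%================================================================
\section{System Model}

The channel has input $x\in\mathbb{R}^t$ and outputs
\begin{align}
y_j&=H_jx+n_j,\qquad j=1,\dots,J\\
z&=Gx+n_z
\end{align}
The matrices are fixed and known. The noises are standard Gaussian and independent
over time. A stochastic encoder maps a uniform message $W$ of rate $R$ to $x^n$,
subject to
\begin{align}
\tr S\le P,\qquad S=\frac1n\sum_{i=1}^n\mathbb{E}[x_ix_i^T] \label{power}
\end{align}
where $P>0$. The secrecy capacity $C(P)$ is the supremum of the rates for which
every receiver has vanishing error probability and $I(W;z^n)/n\to0$. By Fano's
inequality, such codes satisfy
\begin{align}
nR\le I(W;y_j^n)-I(W;z^n)+o(n),\qquad j=1,\dots,J \label{fano}
\end{align}

Let $B_j=H_j^TH_j$ and $E=G^TG$. Let $\cN$ be the null space of $G$, and let $\Pi$
be the orthogonal projector onto $\cN^\perp$. We assume that $r=\dim\cN$ satisfies
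$1\le r<t$. Define the Gaussian rate
\begin{align}
R_G(P)=\max_{K\succeq0,\ \tr K\le P}\ \min_j R_j(K),\qquad
R_j(K)=\frac12\log\frac{|I+KB_j|}{|I+KE|} \label{RG}
\end{align}

\begin{theorem}\label{main}
For every $t$ and $\chi\ge1$ there is a finite constant $c(t,\chi)$ with the
following property. Suppose that $\beta>0$ and $\eta\ge\beta/\chi$, and that for
all $j$ we have $\|H_j\|^2\le\beta$ and
\begin{align}
\|H_jv\|^2&\ge(\beta/\chi)\|v\|^2 &&\text{for all } v\in\cN \label{H1}\\
\min_{v\in\cN}\|H_j(x+v)\|^2&\le\|Gx\|^2-\eta\|x\|^2 &&\text{for all } x\in\cN^\perp \label{H2}
\end{align}
Then $C(P)=R_G(P)$ whenever
\begin{align}
\eta\,(P+1/\beta)\ge c(t,\chi) \label{threshold}
\end{align}
\end{theorem}

Three special cases show the scope of the theorem.
\begin{enumerate}
\item Let $G=g^T$ and let the $H_j$ be invertible. The left side of (\ref{H2}) is
then $(g^Tx)^2/\|H_j^{-T}g\|^2$. Hence, suitable $\beta,\eta,\chi$ exist exactly
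when $\|H_j^{-T}g\|>1$ for all $j$. This is the condition of \cite{SLU}, which says
that the eavesdropper is not degraded with respect to receiver $j$.
\item Let each receiver have $r$ antennas. For almost every channel, $H_j$ maps
$\cN$ bijectively onto $\mathbb{R}^r$. The left side of (\ref{H2}) is then zero, so
the theorem applies above a finite power, however weak the eavesdropper is.
\item Let the $H_j$ be any matrices that are injective on $\cN$, and scale $G$ by a
sufficiently large constant. Then $\eta/\beta\ge c(t,\chi)$, and the theorem
applies at every power.
\end{enumerate}

Single-antenna receivers cannot satisfy (\ref{H1}) when $r>1$. For them, we have
the following result.

\begin{theorem}\label{miso}
Let $H_j=h_j^T$, with $\bar h_j=\Pi_\cN h_j\ne0$ for all $j$. For a probability
vector $\lambda$, let $\Upsilon(\lambda)=\sum_j\lambda_j\bar h_j\bar h_j^T$. Suppose
that the largest eigenvalue of $\Upsilon(\lambda)$ is simple for every $\lambda$ that
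minimizes $\|\Upsilon(\lambda)\|$. Then, for all sufficiently large $P$, we have
$C(P)=R_G(P)$, and beam-forming is optimal.
\end{theorem}

The eigenvalue condition always holds if $J=2$ and $\bar h_1^T\bar h_2\ne0$. Indeed,
$\Upsilon(\lambda)$ has the same non-zero eigenvalues as the Gram matrix of
$\sqrt{\lambda_1}\bar h_1$ and $\sqrt{\lambda_2}\bar h_2$, which is then never a
multiple of the identity.

Our last result gives a sharp constant. We call the receivers \emph{sign-symmetric}
if, along with each $H_j$, the matrix $H_j(I-2\Pi)$ is also a receiver.

\begin{theorem}\label{mirror}
Let the receivers be sign-symmetric, and let $E\succeq2\,\Pi B_j\Pi$ for all $j$.
Then, for every $P$,
\begin{align}
C(P)=R_G(P)=\max_{K\succeq0,\ \tr K\le P,\ GK=0}\ \min_j\frac12\log|I+KB_j| \label{ZF}
\end{align}
If $2$ is replaced by any smaller constant, then $C(P)>R_G(P)$ for some such
channel and some $P$.
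\end{theorem}

%================================================================
\section{An Achievable Scheme}

By \cite{LKPS}, the rate $\min_jI(x;y_j)-I(x;z)$ is achievable with a Gaussian
input of any covariance $K$ with $\tr K\le P$. This remains true if we require
$I(W;z^n)\to0$ \cite{SL}. Hence,
\begin{align}
C(P)\ge R_G(P)
\end{align}
and our theorems hold under either notion of secrecy. The problem in (\ref{RG}) is
not concave. In this section, we find a stationary point of it and describe its
structure. Its global optimality will follow from the converse.

For a given $K\succeq0$ and any $A\succeq0$, the gradient of $\log|I+KA|$ with
respect to $K$ is
\begin{align}
\hat A=A(I+KA)^{-1}=A^{1/2}(I+A^{1/2}KA^{1/2})^{-1}A^{1/2} \label{hat}
\end{align}
Thus, $0\preceq\hat A\preceq A$, the matrices $\hat A$ and $A$ have the same null
space, and $K^{1/2}\hat AK^{1/2}\prec I$. Completing the square gives
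\begin{align}
x^T\hat Ax=\min_u\left\{\|A^{1/2}(x-K^{1/2}u)\|^2+\|u\|^2\right\} \label{var}
\end{align}
so the map $A\mapsto\hat A$ preserves order. For a probability vector $\lambda$, we
write $\bB=\sum_j\lambda_j\hB_j$.

We call $(K,\lambda,\mu)$ \emph{stationary} if $\tr K=P$, $\mu>0$, the vector
$\lambda$ is supported on at most $t^2+1$ indices, all of which minimize $R_j(K)$,
and
\begin{align}
\bB-\hE\preceq\mu I,\qquad(\bB-\hE)K=\mu K \label{KKT}
\end{align}
Let $\cV$ be the span of the eigenvectors of $\bB-\hE$ with non-negative
eigenvalues. It contains the range of $K$. We call a stationary triple
\emph{$(\sigma,\omega)$-separated} if, for all $j$ in the support of $\lambda$ and all
unit vectors $v\in\cV$ and $w\in\cV^\perp$,
\begin{align}
v^T(\hB_j-\bB+\mu I)v&\ge\mu/\sigma \label{C1}\\
\|\hB_jv\|&\le\sigma\mu \label{C2}\\
w^T(\hE-\hB_j)w&\ge\omega\mu \label{C3}
\end{align}
Here $\mu$ is the price of power. The first two conditions compare the marginal gains
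of the receivers on $\cV$ with this price. The third says that, off $\cV$, the
advantage of the eavesdropper is at least $\omega$ times the price.

To find such triples, we fix $\epsilon>0$ and let $K$ maximize $\min_jR_j(K)$ over
the compact convex set
\begin{align}
\mathcal{K}=\{K\succeq0:\ \tr K\le P,\ \tr(EK)\le\epsilon\}
\end{align}
No feasible direction at $K$ increases all of the minimizing $R_j$ to first order.
By the minimax theorem, there is a $\lambda$, supported on the minimizing indices,
such that $K$ maximizes the linear function $K'\mapsto\tr((\bB-\hE)K')$ over
$\mathcal{K}$. By Carath\'eodory's theorem, we can reduce the support of $\lambda$ to
at most $t^2+1$ indices without changing $\bB$. Since $\mathcal{K}$ has interior
points, there are multipliers $\mu,\nu\ge0$ such that, with $\tE=\hE+\nu E$ and
$\Omega=\bB-\tE$,
\begin{align}
\Omega\preceq\mu I,\quad\Omega K=\mu K,\quad\mu(P-\tr K)=0,\quad\nu(\epsilon-\tr(EK))=0 \label{KKT2}
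\end{align}
By (\ref{hat}), $\tE\succeq E/(1+\epsilon)$, and the null space of $\tE$ is $\cN$.
Hence,
\begin{align}
0\preceq\bB|_\cN=\Omega|_\cN\preceq\mu I \label{onN}
\end{align}
In the setting of Theorem~\ref{main} or~\ref{miso}, $\bB|_\cN\ne0$. Therefore
$\mu>0$, $\tr K=P$, and
\begin{align}
\mu P=\tr(\Omega K)\le\tr(\bB K)\le t \label{muP}
\end{align}
In the next two proofs, $\cV$ denotes the span of the eigenvectors of $\Omega$ with
non-negative eigenvalues. We will show that $\nu=0$, so that the triple is
stationary and the two definitions of $\cV$ agree.

\begin{lemma}\label{sep1}
There is a $\sigma=\sigma(t,\chi)\ge1$ with the following property. For every
$\omega$, a channel satisfying the hypotheses of Theorem~\ref{main} has a
$(\sigma,\omega)$-separated stationary triple, provided that $\eta(P+1/\beta)$ exceeds
a constant depending only on $t$, $\chi$ and $\omega$.
\end{lemma}

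\begin{proof}
By scaling the input, we may take $\beta=1$. Choose $\epsilon=1/(8\chi)$. Since $\mu$
is an eigenvalue of $\Omega\preceq\bB\preceq I$, we have $\mu\le1$. With (\ref{muP}),
this gives
\begin{align}
\delta:=\frac{\mu}{\eta}\le\frac{t+1}{\eta(P+1)}
\end{align}
We may therefore assume that $\delta$ is small. Note also that $\delta\le\chi\mu$. In
this proof, the constants in $O(\cdot)$ depend only on $t$ and $\chi$.

First, we bound $\hB_j$ from above. Let $L_jx$ be the vector $v\in\cN$ that
minimizes $\|H_j(x-v)\|$. Then $L_j$ is a linear projection onto $\cN$, and
\begin{align}
B_j=\Gamma_j+\Sigma_j,\qquad\Gamma_j=L_j^TB_jL_j,\qquad\Sigma_j=(I-L_j)^TB_j(I-L_j)
\end{align}
By (\ref{H1}), $\|L_j\|^2\le\chi$. The form $\Sigma_j$ is the left side of
(\ref{H2}), so $\Sigma_j\preceq\Pi$ and $\Sigma_j\preceq E-\eta\Pi$. In (\ref{var}) for
$B_j$, insert the $u$ that is optimal for $\Gamma_j$. It satisfies
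$\|u\|^2\le x^T\hat\Gamma_jx$. Since $\|\Sigma_j^{1/2}K^{1/2}\|^2\le\tr(EK)\le\epsilon$,
we get
\begin{align}
x^T\hB_jx&\le x^T\hat\Gamma_jx+\|\Sigma_j^{1/2}(x-K^{1/2}u)\|^2\nonumber\\
&\le x^T\hat\Gamma_jx+(1+\epsilon)x^T\Sigma_jx+(1+1/\epsilon)\epsilon\|u\|^2
\end{align}
Thus, $\hB_j\preceq3\hat\Gamma_j+(1+\epsilon)\Sigma_j$. Since
$\epsilon\le\min(1,\eta)/8$, we also have
\begin{align}
\tE\succeq(1-\epsilon)(\Sigma_j+\eta\Pi)\succeq(1+\epsilon)\Sigma_j+\tfrac{\eta}{2}\Pi \label{Elow}
\end{align}
Consequently,
\begin{align}
\hB_j\preceq3\hat\Gamma_j+2\Pi,\qquad\hB_j-\tE\preceq3\hat\Gamma_j-\tfrac{\eta}{2}\Pi \label{star}
\end{align}
The null space of $\hat\Gamma_j$ is that of $L_j$. Hence,
$\hat\Gamma_j=L_j^T\hat\Gamma_jL_j\preceq L_j^T\hB_jL_j$, and
\begin{align}
\|\hat\Gamma_j\|\le\chi\tr(\hB_j|_\cN) \label{Gam}
\end{align}
Averaging (\ref{star}) over $\lambda$, and using (\ref{Gam}) and (\ref{onN}), we
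obtain
\begin{align}
\bB\preceq O(\mu)I+2\Pi,\qquad\Omega\preceq O(\mu)I-\tfrac{\eta}{2}\Pi \label{avg}
\end{align}

Next, we locate $\cV$. By (\ref{onN}), $\dim\cV\ge r$. By (\ref{avg}), every unit
$v\in\cV$ has $\|\Pi v\|^2=O(\delta)$. For small $\delta$, this forces
$\cV\cap\cN^\perp=\{0\}$, and therefore
\begin{align}
\dim\cV=r,\qquad\|\Pi_\cV-\Pi_\cN\|^2=\|\Pi\,\Pi_\cV\|^2=O(\delta) \label{close}
\end{align}
It follows that $\bB|_\cV\preceq O(\mu)I$, and that
$(2\chi)^{-1}I\preceq B_j|_\cV\preceq I$ for small $\delta$.

Since the range of $K$ lies in $\cV$, the vector $v'=(I+KB_j)^{-1}v$ lies in $\cV$
whenever $v$ does. As $\hB_jv=B_jv'$, this gives
\begin{align}
\hB_j|_\cV=\left((B_j|_\cV)^{-1}+K|_\cV\right)^{-1},\qquad
\|\hB_jv\|\le\|v'\|\le2\chi\|\Pi_\cV\hB_jv\| \label{comp}
\end{align}
Every $\hB_j|_\cV$ thus lies between $(2\chi)^{-1}(I+K|_\cV)^{-1}$ and
$(I+K|_\cV)^{-1}$, so
\begin{align}
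(2\chi)^{-1}\bB|_\cV\preceq\hB_j|_\cV\preceq2\chi\,\bB|_\cV \label{comp2}
\end{align}
Combining (\ref{comp}) and (\ref{comp2}), we get $\|\hB_jv\|=O(\mu)$ for unit
$v\in\cV$. This is (\ref{C2}).

We now show that $\nu=0$. For unit $v\in\cV$, we have $\|\Omega v\|\le\mu$, so
$\|\tE v\|=\|\bB v-\Omega v\|=O(\mu)$. By (\ref{Elow}), the non-zero eigenvalues of
$\tE$ are at least $\eta/2$. Hence,
\begin{align}
v^T\tE v\le\frac{2}{\eta}\|\tE v\|^2=O(\mu\delta) \label{leak}
\end{align}
By (\ref{muP}), $\tr(EK)\le(1+\epsilon)\tr(\tE K)=O(\delta)$. This is less than
$\epsilon$ for small $\delta$, so $\nu=0$.

Finally, (\ref{leak}) gives $\bB|_\cV\preceq(1+O(\delta))\mu I$. By (\ref{comp2}), for
small $\delta$,
\begin{align}
(\hB_j-\bB+\mu I)|_\cV\succeq\mu I-\Big(1-\frac1{2\chi}\Big)\bB|_\cV\succeq\frac{\mu}{4\chi}I
\end{align}
which is (\ref{C1}). By (\ref{close}), a unit vector $x\in\cN$ can be written as
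$v+w$ with $v=\Pi_\cV x$ and $\|w\|^2=O(\delta)=O(\mu)$. Thus,
$x^T\hB_jx\le2v^T\hB_jv+2\|w\|^2=O(\mu)$, and (\ref{Gam}) gives
$\|\hat\Gamma_j\|=O(\mu)$. For unit $w\in\cV^\perp$, (\ref{star}) and (\ref{close}) now
give
\begin{align}
w^T(\hE-\hB_j)w\ge\frac{\eta}{4}-O(\mu)=\Big(\frac1{4\delta}-O(1)\Big)\mu
\end{align}
This is (\ref{C3}) once $\delta$ is small enough in terms of $t$, $\chi$ and $\omega$.
\end{proof}

\begin{lemma}\label{sep2}
Under the hypotheses of Theorem~\ref{miso}, every sequence $P\to\infty$ has a
subsequence along which there are $(\sigma,\omega)$-separated stationary triples with
$K$ unit-rank, $\sigma$ fixed, and $\omega\to\infty$.
\end{lemma}

\begin{proof}
Choose $\epsilon=1$, and let $\eta$ be the smallest non-zero eigenvalue of $E$. Then
$\tE\succeq\frac{\eta}{2}\Pi$. Constants may now depend on the channel. Let
$s=\min_jh_j^TKh_j$. Comparing $K$ with the feasible matrix $(P/r)\Pi_\cN$ shows that
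$s/P$ is bounded away from zero, and it is clearly bounded above. On the support of
$\lambda$, we have $\hB_j=h_jh_j^T/(1+s)$. By (\ref{onN}) and (\ref{muP}), $\mu P$ is
also bounded above and away from zero.

Hence, $\|\hB_j\|=O(\mu)$ and $\Omega\preceq O(\mu)I-\frac{\eta}{2}\Pi$. The arguments
for (\ref{close}) and (\ref{leak}) now apply with $\delta=\mu/\eta\to0$. They give
$\Pi_\cV\to\Pi_\cN$, $\|\tE|_\cV\|=O(\mu^2)$, and $\nu=0$ for large $P$. Conditions
(\ref{C2}) and (\ref{C3}) follow, the latter with $\omega\to\infty$. Moreover,
\begin{align}
\mu P=\tr(\Omega K)=\frac{s}{1+s}-O(\mu)\to1
\end{align}

Pass to a subsequence along which the support of $\lambda$ is fixed, and $\lambda$,
$K/P$ and $s/P$ converge to $\lambda_*$, $K_*$ and $s_*>0$. The matrix $K_*$ has unit
trace and range in $\cN$, and $\bar h_j^TK_*\bar h_j\ge s_*$ for all $j$. Thus,
$\|\Upsilon(\lambda')\|\ge\tr(\Upsilon(\lambda')K_*)\ge s_*$ for every probability
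vector $\lambda'$. On the other hand, (\ref{onN}) gives
$\Upsilon(\lambda_*)\preceq s_*I$. Therefore, $\lambda_*$ is a minimizer, $s_*$ is a
simple eigenvalue of $\Upsilon(\lambda_*)$ with a unit eigenvector $q$, and
$K_*=qq^T$.

The form $(\hB_j-\bB+\mu I)/\mu$ on $\cV$ converges to the form
\begin{align}
\bar h_j\bar h_j^T/s_*+\left(I-\Upsilon(\lambda_*)/s_*\right)
\end{align}
on $\cN$. The second term is positive semi-definite and vanishes only on multiples
of $q$, while $(\bar h_j^Tq)^2\ge s_*$. The limit is thus positive definite, which
gives (\ref{C1}). Finally, $\Omega|_\cV/\mu$ converges to
$\Upsilon(\lambda_*)|_\cN/s_*$. Hence, $\mu$ is eventually a simple eigenvalue of
$\Omega$, and $\Omega K=\mu K$ shows that $K$ is unit-rank.
\end{proof}

%================================================================
\section{A Tight Upper Bound}

Our upper bound has free parameters, and it holds for any channel matrices. In this
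section and in the Appendix, $j$ ranges over the support of $\lambda$.

\begin{theorem}\label{converse}
Let $(K,\lambda,\mu)$ be stationary. Suppose that there are an integer $N\ge1$ and
positive semi-definite matrices $\Theta$, $T$ and $D_j$ such that
\begin{align}
&TK=0,\qquad(\hE+\Theta+D_j-\hB_j)K=0 \label{U0}\\
&\hE+\Theta\succeq N^2T,\qquad\hE+\Theta+D_j-\hB_j\succeq N^2T \label{U1}\\
&\sum_j\lfloor N\lambda_j\rfloor D_j\succeq NT \label{U2}\\
&\Lambda:=\Theta+\sum_j\lambda_jD_j-\frac{N}{N+1}T\preceq\mu I \label{U3}
\end{align}
Then every code, of any length $n$, that meets (\ref{power}) satisfies
\begin{align}
\sum_j\lambda_jI(W;y_j^n)-I(W;z^n)\le n\sum_j\lambda_jR_j(K) \label{bound}
\end{align}
\end{theorem}

We defer the proof to the Appendix. The matrix $\Theta$ enhances the eavesdropper,
$NT$ is the step between consecutive auxiliary receivers, and $D_j$ lifts an
auxiliary receiver above receiver $j$. With $T=0$, the theorem amounts to enhancing
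each receiver separately, and the price $\mu$ must cover the whole cost of doing so.
The gain from treating the receivers jointly is the negative term in (\ref{U3}).

We now choose the parameters.

\begin{lemma}\label{choice}
Let $\sigma\ge1$, $d=10\sigma^3$, $N=\lceil4(t^2+1)d\rceil$ and
$\omega=2\sigma dN^2$. For every $(\sigma,\omega)$-separated stationary triple, there
are positive semi-definite matrices satisfying (\ref{U0})--(\ref{U3}).
\end{lemma}

\begin{proof}
The conditions are homogeneous in $\hB_j,\hE,\mu,\Theta,T,D_j$, so we divide all of
these by $\mu$ and take $\mu=1$. With respect to $\cV\oplus\cV^\perp$, write
\begin{align}
\hB_j-\hE=\begin{bmatrix}X_j&Z_j\\Z_j^T&-Y_j\end{bmatrix},\qquad
\bB-\hE=\begin{bmatrix}\bar X&0\\0&-\bar Y\end{bmatrix}
\end{align}
The second matrix is block diagonal by the definition of $\cV$. Hence,
$\sum_j\lambda_jZ_j=0$, and $Z_j$ is also the off-diagonal block of $\hB_j-\bB$. By
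(\ref{C2}) and (\ref{C3}), $\|Z_j\|\le2\sigma$ and $Y_j\succeq\omega I$. Let
$\theta=1/(2\sigma)$ and $X_j'=X_j-\bar X+(1-\theta)I$. By (\ref{C1}) and (\ref{C2}),
$\theta I\preceq X_j'\preceq2\sigma I$. We pick
\begin{align}
\Theta=\theta\,\Pi_\cV,\qquad
D_j=\begin{bmatrix}X_j'&Z_j\\Z_j^T&Z_j^T(X_j')^{-1}Z_j\end{bmatrix}
\end{align}
Then $D_j\succeq0$ and $\|D_j\|\le2\sigma+8\sigma^3\le d$. Write
\begin{align}
\bar D=\sum_j\lambda_jD_j=\begin{bmatrix}(1-\theta)I&0\\0&\Xi\end{bmatrix},\qquad
\tilde D=\sum_j\frac{\lfloor N\lambda_j\rfloor}{N}D_j
=\begin{bmatrix}\tilde X&\tilde Z\\\tilde Z^T&\tilde\Xi\end{bmatrix}
\end{align}
By the choice of $N$, we have $0\preceq\bar D-\tilde D\preceq I/4$. In particular,
$\tilde X\succeq I/4$ and $\|\tilde Z\|\le1/4$. We pick $T$ to be the Schur complement
\begin{align}
T=\diag\left(0,\ \tilde\Xi-\tilde Z^T\tilde X^{-1}\tilde Z\right)
\end{align}
Then $0\preceq T\preceq\tilde D$, which is (\ref{U2}). Also,
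$T\preceq d\,\Pi_{\cV^\perp}$ and $TK=0$.

Next, we have
\begin{align}
\hE+\Theta+D_j-\hB_j=\diag\left(I-\bar X,\ Y_j+Z_j^T(X_j')^{-1}Z_j\right)
\end{align}
By (\ref{KKT}), this matrix annihilates $K$ and dominates $\omega\Pi_{\cV^\perp}$.
Since $\hE\succeq0$ and $\bB\succeq0$,
\begin{align}
\hE\succeq\theta\hE\succeq\theta(\hE-\bB)\succeq\theta\diag(-I,\omega I)
\end{align}
and so $\hE+\Theta\succeq\theta\omega\Pi_{\cV^\perp}$. As $\theta\omega=dN^2$, this
proves (\ref{U0}) and (\ref{U1}).

Finally, $\Lambda$ is block diagonal, and its first block is $I$. Its second block is
\begin{align}
(\Xi-\tilde\Xi)+\tilde Z^T\tilde X^{-1}\tilde Z+\frac{1}{N+1}T|_{\cV^\perp}
\end{align}
Each of these three terms has norm at most $1/4$, which proves (\ref{U3}).
\end{proof}

We can now prove Theorems~\ref{main} and~\ref{miso}. The vector $\lambda$ is supported
on indices that minimize $R_j(K)$. Hence, whenever (\ref{bound}) holds, (\ref{fano})
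gives
\begin{align}
C(P)\le\min_{1\le j\le J}R_j(K)\le R_G(P)\le C(P)
\end{align}
For Theorem~\ref{main}, take $\sigma$ from Lemma~\ref{sep1} and $\omega$ from
Lemma~\ref{choice}, and then take $c(t,\chi)$ larger than the constant in
Lemma~\ref{sep1}. For Theorem~\ref{miso}, suppose that the conclusion fails along a
sequence $P\to\infty$. Lemmas~\ref{sep2} and~\ref{choice} show that it eventually holds
along a subsequence, which is a contradiction.

%================================================================
\section{Sign-symmetric Receivers}

We prove Theorem~\ref{mirror} with a different auxiliary receiver, which observes a
sample from a posterior distribution. Conditionally independent copies of this kind
were used by Zhang and Yeung \cite{ZY} to derive information inequalities.

Fix a receiver $H$ and its partner $H(I-2\Pi)$. Let $a$ and $b$ be the length-$n$
sequences with entries $H\Pi_\cN x_i$ and $H\Pi x_i$. The two output sequences are
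$y_\pm=a\pm b+n_\pm$, where we may take the two noises to be independent. Define
\begin{align}
u=\frac{y_++y_-}{\sqrt2}=\sqrt2a+n_u,\qquad v=\frac{y_+-y_-}{\sqrt2}=\sqrt2b+n_v
\end{align}
The noises $n_u$ and $n_v$ are independent and standard Gaussian. Let $h_0$ be the
differential entropy of either one. Since $E\succeq2\Pi H^TH\Pi$, the output $v$ is a
degraded version of $z^n$, and $I(W;v)\le I(W;z^n)$.

Draw $b'$ from the conditional distribution of $b$ given $v$, independently of all
other variables given $v$. Then $(b',v)$ has the same distribution as $(b,v)$. Hence,
$n'=v-\sqrt2b'$ is standard Gaussian and independent of $b'$, and $h(v|b')=h_0$. Also,
$n_u$ is independent of $(W,x^n,v,b')$. Therefore,
\begin{align}
h(y_+|W,b')+h(y_-|W,b')&\ge h(v|W,b')+h(u|v,W,b')\nonumber\\
&\ge2h_0-I(W;v|b') \label{m1}
\end{align}
Next, $y_\pm\mp b'=(u\pm n')/\sqrt2$. When we average the second moment matrices of
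these vectors over time and over the two signs, the cross terms cancel. The average is
$I+HS_0H^T$, where $S_0=\Pi_\cN S\Pi_\cN$. By the Gaussian maximum entropy bound and
the concavity of the log-determinant,
\begin{align}
h(y_+|b')+h(y_-|b')\le2h_0+n\log|I+HS_0H^T| \label{m2}
\end{align}
Using $I(W;y_\pm)\le I(W;b')+I(W;y_\pm|b')$ and $I(W;b')+I(W;v|b')=I(W;v)$, we get from
(\ref{m1}) and (\ref{m2})
\begin{align}
I(W;y_+)+I(W;y_-)\le2I(W;z^n)+n\log|I+HS_0H^T|
\end{align}
The matrix $S_0$ is the same for all pairs of receivers, and it is feasible in
(\ref{ZF}). By (\ref{fano}), $C(P)$ is at most the last expression in (\ref{ZF}), which
is at most $R_G(P)$. This proves (\ref{ZF}).

To show that the constant is sharp, consider the channel
\begin{align}
y_\pm=x_1\pm\kappa x_2+n_\pm,\qquad z=\sqrt{\rho}\,\kappa x_2+n_z \label{example}
\end{align}
where $x_1,x_2$ are the inputs of the two antennas, $\kappa>0$ and $\rho>1$. Here
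$E=\rho\,\Pi B_\pm\Pi$. By the concavity of the logarithm,
\begin{align}
\frac{R_+(K)+R_-(K)}{2}\le\frac12\log\frac{1+K_{11}+\kappa^2K_{22}}{1+\rho\kappa^2K_{22}}
\le\frac12\log(1+P)
\end{align}
Using only the first antenna attains this, so $R_G(P)=\frac12\log(1+P)$.

Now let $\rho<2$. We send the message to one receiver in the first half of the block
and to the other in the second half, using independently randomized wire-tap codes.
The two halves are independent given $W$, so the leakage is at most the sum of the two
leakages. We beam-form with power $P$ along $(1,\pm\xi)$, where
$\xi=1/(\kappa(\rho-1))$. As $P\to0$, the rate is
\begin{align}
\frac{P}{4}\cdot\frac{\rho}{(\rho-1)(1+\xi^2)}+o(P)
\end{align}
Since $\rho/(\rho-1)>2$, this exceeds $R_G(P)$ when $\kappa$ is large and $P$ is small.
This completes the proof of Theorem~\ref{mirror}. The channel in (\ref{example})
satisfies the hypotheses of Theorems~\ref{main} and~\ref{miso}, so the thresholds in
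those theorems cannot be removed.

The same channel shows that the pairwise bound cannot give our results. Under a
covariance constraint $S$, the secrecy capacity of receiver $j$ alone is
$\max_{0\preceq K\preceq S}R_j(K)$ \cite{LS}. Take $S=\diag(P-\delta,\delta)$ and
$K_\pm=k_\pm k_\pm^T\preceq S$, where $k_\pm=S^{1/2}(\cos\alpha,\pm\sin\alpha)^T$ and
$\sin\alpha=\kappa\sqrt{\delta/P}$. As $\delta\to0$,
\begin{align}
R_\pm(K_\pm)=\frac12\log\left(1+P+(\kappa^2-1)\delta\right)+O(\delta^2)
\end{align}
Thus, for $\kappa>1$, the pairwise bound exceeds $\frac12\log(1+P)$ at every power. The
capacity equals $\frac12\log(1+P)$ for all large $P$, and for all $P$ if $\rho\ge2$.

%================================================================
\section{Conclusions}

Gaussian signalling without pre-processing, which is optimal for one receiver, remains
exactly optimal for any number of receivers satisfying (\ref{H1}) and (\ref{H2}), once
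the power or the gain of the eavesdropper passes a finite threshold. The converse works
directly with codes of arbitrary length, and it uses the fact that all receivers listen
to the same code.

We have not optimized the constant $c(t,\chi)$, and the value given by our proof is
very large. For a particular channel, a given stationary triple and a given $N$, the
conditions of Theorem~\ref{converse} form a semi-definite feasibility problem, which
can be checked directly. Below the threshold, coding separately for different receivers
can help, and we do not know the capacity there in general. We also leave open the
channels outside our hypotheses, and channels with several non-colluding eavesdroppers.

%================================================================
\section{Appendix}

\textbf{Proof of Theorem~\ref{converse}:}
Fix a code. For $A\succeq0$, let $y_A^n$ be the output of the auxiliary channel
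$y_A=A^{1/2}x+n_A$, with fresh standard Gaussian noise. Define
\begin{align}
f(A)&=\frac2nI(x^n;y_A^n),\qquad g(A)=\frac2nI(x^n;y_A^n|W)\\
F(A)&=f(A)-g(A)=\frac2nI(W;y_A^n)\\
M(A)&=\frac1n\sum_{i=1}^n\mathbb{E}\left[\operatorname{Cov}(x_i|y_A^n)\right]\preceq S
\end{align}
The output of a channel with matrix $H$ is statistically equivalent to $y_A$ with
$A=H^TH$. In particular, the pair $(y_A,y_\Delta)$ is equivalent to $y_{A+\Delta}$.
Hence, $g$ and $F$ are non-decreasing, and $M$ is non-increasing. Outputs with
independent noises are independent given $x^n$. Therefore, for
$\Delta_1,\dots,\Delta_m\succeq0$,
\begin{align}
g\Big(A+\sum_k\Delta_k\Big)-g(A)\le\sum_k\left[g(A+\Delta_k)-g(A)\right] \label{subadd}
\end{align}
For $\Delta\succeq0$, we also have
\begin{align}
\tr(\Delta M(A+\Delta))\le f(A+\Delta)-f(A)\le\log|I+\Delta M(A)| \label{mmse}
\end{align}
To see this, note that the middle term is $\frac2nI(x^n;y_\Delta^n|y_A^n)$. The upper
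bound follows by subtracting $\Delta^{1/2}\mathbb{E}[x_i|y_A^n]$ from each output, and
then using the Gaussian maximum entropy bound and the concavity of the log-determinant.
For the lower bound, we use the identity of \cite{GSV}: for a random vector $\xi$ of
finite power, the derivative in $s$ of $I(\xi;\sqrt{s}\,\xi+\text{noise})$ is half of
the minimum mean squared error. Applied conditionally on $y_A^n$, it shows that the
middle term equals $\int_0^1\tr(\Delta M(A+s\Delta))\,ds$, and $M$ is non-increasing.

\medskip\noindent\emph{Linearization at $K$.}
Let $\gamma(A)=\log|I+KA|$ and $\Phi=F-\gamma$. The claim (\ref{bound}) is
\begin{align}
\sum_j\lambda_j\Phi(B_j)\le\Phi(E) \label{goal}
\end{align}
For $A\succeq0$, let $U=I+KA$ and $Q=U^{-1}K\succeq0$, and define
\begin{align}
\Psi(A)=UM(A)U^T-KAK
\end{align}
The error of the linear estimator $QA^{1/2}y_{A,i}$ of $x_i$ has average second moment
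$U^{-1}(S+KAK)U^{-T}$. This matrix dominates $M(A)$, so
\begin{align}
\Psi(A)\preceq S \label{PsiS}
\end{align}
Since $TK=0$, we have
\begin{align}
U^TTU=T,\qquad\tr(T\Psi(A))=\tr(TM(A)) \label{Tinv}
\end{align}
Let $A'=A+\Delta$ with $\Delta\succeq0$. From $I+KA'=U(I+Q\Delta)$, we obtain
$\gamma(A')-\gamma(A)=\log|I+\Delta Q|$ and
\begin{align}
U^T(\hat A'-\hat A)U=\Delta(I+Q\Delta)^{-1}\preceq\Delta \label{incr}
\end{align}
We bound the concave function $M\mapsto\log|I+\Delta M|$ in (\ref{mmse}) by its tangent
at $Q$. Using (\ref{incr}) and $U(M(A)-Q)U^T=\Psi(A)-K$, we get
\begin{align}
\Phi(A')-\Phi(A)\le\tr\left[(\hat A'-\hat A)(\Psi(A)-K)\right]-\left[g(A')-g(A)\right] \label{tangent}
\end{align}

\medskip\noindent\emph{The auxiliary receivers.}
The map $A\mapsto\hat A$ is a bijection from the positive semi-definite cone onto
$\mathcal{H}=\{X\succeq0:K^{1/2}XK^{1/2}\prec I\}$. Its inverse is $A=X(I-KX)^{-1}$.
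The inverse also preserves order, because
\begin{align}
x^TAx=\max_u\left\{\|X^{1/2}(x+K^{1/2}u)\|^2-\|u\|^2\right\}
\end{align}
By (\ref{hat}), if $\Delta\succeq0$ and $\Delta K=0$, then adding $\Delta$ to $A$ adds
$\Delta$ to $\hat A$ and leaves $\gamma(A)$ unchanged.

For $i=0,\dots,N$, we define $A_i$ and $B_{ij}$ by
\begin{align}
\hat A_i=\hE+\Theta-iNT,\qquad\hB_{ij}=\hat A_i+D_j
\end{align}
By (\ref{U0}) and (\ref{U1}), $\hB_{ij}-\hB_j$ is positive semi-definite and annihilates
$K$, so $\hB_{ij}\in\mathcal{H}$. Since $0\preceq\hat A_i\preceq\hB_{ij}$, we also have
$\hat A_i\in\mathcal{H}$. The matrices are thus well defined, and they satisfy
\begin{align}
&E\preceq A_0,\qquad A_i\preceq B_{ij},\qquad B_j\preceq B_{ij},\qquad
A_{i-1}=A_i+NT\quad(i\ge1)\\
&\gamma(A_i)=\gamma(A_0),\qquad\gamma(B_{ij})=\gamma(B_j)
\end{align}
By (\ref{tangent}), (\ref{PsiS}) and the monotonicity of $g$,
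\begin{align}
\Phi(A_0)-\Phi(E)\le\tr[\Theta(S-K)] \label{top}
\end{align}

Let $\bar D=\sum_j\lambda_jD_j$, and define
\begin{align}
m_i=\tr(TM(A_i)),\qquad\ell_i=\sum_j\lambda_j\left[g(B_{ij})-g(A_i)\right]\ge0
\end{align}
We have $\Phi(B_j)\le\Phi(B_{ij})$, and $\bar D\succeq T$ by (\ref{U2}). We apply
(\ref{tangent}) to $A_i\preceq B_{ij}$ and average over $j$. Writing $\bar D$ as
$(\bar D-T)+T$, and using (\ref{PsiS}) and (\ref{Tinv}), we obtain
\begin{align}
\sum_j\lambda_j\Phi(B_j)\le\Phi(A_i)+\tr[(\bar D-T)(S-K)]+m_i-\ell_i \label{rung}
\end{align}

\medskip\noindent\emph{Coupling the receivers.}
Let $i\ge1$ and $k_j=\lfloor N\lambda_j\rfloor$. With $U=I+KA_i$, the relations
(\ref{incr}), (\ref{U2}) and (\ref{Tinv}) give
\begin{align}
\sum_jk_j(B_{ij}-A_i)\succeq U^T\Big(\sum_jk_jD_j\Big)U\succeq NT=A_{i-1}-A_i
\end{align}
That is, $k_j$ copies of each receiver's increment together cover one step of the
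chain. By (\ref{subadd}) and the monotonicity of $g$,
\begin{align}
N\ell_i\ge\sum_jk_j\left[g(B_{ij})-g(A_i)\right]\ge g(A_{i-1})-g(A_i)
\end{align}
We now write $g=f-F$. By (\ref{mmse}), $f(A_{i-1})-f(A_i)\ge Nm_{i-1}$. By the
monotonicity of $F$,
\begin{align}
0\le F(A_{i-1})-F(A_i)\le F(A_0)-F(A_i)=\Phi(A_0)-\Phi(A_i)
\end{align}
Therefore,
\begin{align}
\ell_i\ge m_{i-1}-\left[\Phi(A_0)-\Phi(A_i)\right]
\end{align}
This also holds for $i=0$ if we set $m_{-1}=0$. Substituting into (\ref{rung}), we get
\begin{align}
\sum_j\lambda_j\Phi(B_j)-\Phi(A_0)\le\tr[(\bar D-T)(S-K)]+m_i-m_{i-1},\qquad i=0,\dots,N
\end{align}
When we average these $N+1$ bounds, the last two terms telescope to $m_N/(N+1)$, and
$m_N\le\tr(TS)=\tr[T(S-K)]$. Adding (\ref{top}) gives
\begin{align}
\sum_j\lambda_j\Phi(B_j)-\Phi(E)\le\tr[\Lambda(S-K)]
\end{align}
By (\ref{U0}) and (\ref{KKT}), $\Lambda K=(\bB-\hE)K=\mu K$, so $\tr(\Lambda K)=\mu P$.
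By (\ref{U3}) and (\ref{power}), $\tr(\Lambda S)\le\mu P$. This proves (\ref{goal}).
\mbox{\,$\blacksquare$}

\end{document}
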